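\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{fact}[defin]{Fact}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\gone}{\mathsf{G}_1}
\newcommand{\gn}[1]{\mathsf{G}_{#1}}
\newcommand{\sn}[1]{\mathsf{S}_{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gfin}{\mathsf{G}_{\mathrm{fin}}}
\newcommand{\sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\1}{\textsc{One}}
\newcommand{\2}{\textsc{Two}}
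\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Int}{\operatorname{int}}

\title{Products of selective games with bounded finite selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the tightness game at a point $x$ of a space $X$, the first player
repeatedly offers a set that clusters at $x$, the second player keeps a few of
its points, and the second player wins if the points kept cluster at $x$.
Aurichi, Bella and Dias discovered that the outcome depends on the exact number
of points that may be kept per inning.

We show that this number obeys a logarithmic law: if the least number with
which the second player can win is $k$ in $X$ and $l$ in $Y$, then it is
$k+l-1$ in $X\times Y$. When arbitrary finite selections are allowed, winning
strategies pass to products in every selective game given by families closed
under supersets. In particular, strategic selective separability is countably
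productive. We also solve two problems of Aurichi, Bella and Dias: a win with
boundedly many points per inning implies productive countable tightness, and
the bounded versions of the Rothberger game are equivalent on every
topological space.
\end{abstract}

\maketitle

\section{Introduction}

For a point $x$ of a topological space $X$, let $\Omega_x$ be the family of the
sets $A\subseteq X$ with $x\in\overline{A}$. The space is \emph{countably
tight} at $x$ when each member of $\Omega_x$ includes a countable member of
$\Omega_x$. This property is easily lost in products, which led
Arkhangel'ski\u\i{} \cite{arh} to study the spaces that never cause such a
loss: $X$ is \emph{productively countably tight} at $x$ if $X\times Y$ is
countably tight at $(x,y)$ whenever $Y$ is countably tight at $y$.

Games are one of the main sources of such spaces. Let $\mA$ and $\mB$ be
families of sets. In inning $n\in\omega$ of the game $\gfin(\mA,\mB)$
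\cite{sch3}, player \1 offers a set $A_n\in\mA$ and player \2 selects a finite
set $F_n\subseteq A_n$; the play is won by \2 if $\bigcup_nF_n\in\mB$, and by
\1 otherwise. The requirement $|F_n|\le f(n)$, for a function $f$ with positive
integer values, gives the game $\gn{f}(\mA,\mB)$, and the requirement
$|F_n|\le k$ gives $\gn{k}(\mA,\mB)$. The principles $\sfin$, $\sn{f}$ and
$\sn{k}$ say that \2 can succeed against every sequence $(A_n)_{n\in\omega}$
that is announced in advance. We write $P\uparrow\mathsf{G}$ when the player
$P$ has a winning strategy in the game $\mathsf{G}$.

For one point per inning, the connection with products is well understood.

\begin{thm}[Gruenhage \cite{gruen}, Aurichi--Bella \cite{ab}]
\label{known}
Let $x\in X$ and $y\in Y$.
\begin{itemize}
\item[$(a)$] If $\2\uparrow\gone(\Omega_x,\Omega_x)$ and
$\2\uparrow\gone(\Omega_y,\Omega_y)$, then
$\2\uparrow\gone(\Omega_{(x,y)},\Omega_{(x,y)})$ on $X\times Y$.
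\item[$(b)$] If $\2\uparrow\gone(\Omega_x,\Omega_x)$, then $X$ is productively
countably tight at $x$.
\item[$(c)$] A Tychonoff space that is productively countably tight at $x$
satisfies $\sone(\Omega_x,\Omega_x)$.
\end{itemize}
\end{thm}

Aurichi, Bella and Dias \cite{abd} found that the games
$\gn{k}(\Omega_x,\Omega_x)$ are pairwise inequivalent. They asked whether two
points per inning still suffice in $(b)$, and whether the same hierarchy
appears in other selective games, in particular in the Rothberger game.

Here we determine how each of the games $\gn{k}$, $\gn{f}$ and $\gfin$ at a
point behaves in products, and we answer those questions. The hierarchy of
\cite{abd} turns out to measure a dimension. Define the \emph{game dimension}
of $X$ at $x$ by
$$
\gd(x,X)=\min\{k\in\omega:\2\uparrow\gn{k+1}(\Omega_x,\Omega_x)\},
$$
with the value $\infty$ if there is no such $k$. Our main result (Theorem
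\ref{law}) is that, for arbitrary spaces,
$$
\gd((x,y),X\times Y)=\gd(x,X)+\gd(y,Y).
$$
Theorem \ref{known}$(a)$ is the case $0+0=0$.

Section 2 deals with unbounded finite selections. We prove a product theorem
for $\gfin(\mA,\mB)$ that assumes only that the families are closed under
supersets (Theorem \ref{fin}). It shows that countable products of
strategically selectively separable spaces are strategically selectively
separable; Barman and Dow \cite{bd2} had proved this for the product of two
countable spaces. In Section 3 we show that, among the spaces with
$\2\uparrow\gfin(\Omega_x,\Omega_x)$, productive countable tightness is the
same as the Fr\'echet property (Theorem \ref{tight}). It follows that Theorem
\ref{known}$(b)$ holds for every $\gn{k}$. Section 4 contains the logarithmic
law, together with an example showing that the games $\gn{f}$ admit no product
theorem. In Section 5 we show that extra points are of no use to \2 in the
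Rothberger game on any space, in the game of dense sets on regular spaces, or
in the tightness game on topological groups. The first of these results was
obtained for Hausdorff spaces by Crone, Fishman, Hiers and Jackson
\cite{cfhj}. Section 4's law and the results of Section 5 suggest some
problems, which are collected in Section 6.

We work in ZFC. Spaces are nonempty, and no separation axiom is assumed unless
it is mentioned. We put $\NN=\omega\setminus\{0\}$, and $\pi_S$ denotes the
projection of a product onto its factor $S$. The families of the dense subsets
and of the open covers of a space are denoted by $\mD$ and $\mO$. A
\emph{position} is a finite sequence of moves of \1. If $\sigma$ is a strategy
for \2, then $\sigma(s,A)$ is its reply when \1 plays $A$ after the position
$s$.

\section{Products and the game $\gfin$}

Call a nonempty family $\mA$ of nonempty subsets of a set $S$
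\emph{increasing} if it is closed under supersets in $S$. Let $\mA^{\#}$ be the
family of the subsets of $S$ that meet every member of $\mA$. If $\mA$ is
increasing, then $A\notin\mA$ if and only if $S\setminus A\in\mA^{\#}$. For
increasing families $\mA$ on $S$ and $\mA'$ on $T$, put
$$
\mA\otimes\mA'=\{D\subseteq S\times T: D\cap(U\times V)\ne\emptyset
\text{ for all }U\in\mA^{\#}\text{ and }V\in(\mA')^{\#}\}.
$$
The members of $\Omega_x^{\#}$ are the neighbourhoods of $x$, and the members
of $\mD^{\#}$ are the sets with nonempty interior. Hence
$$
\Omega_x\otimes\Omega_y=\Omega_{(x,y)}
\qquad\text{and}\qquad
\mD_X\otimes\mD_Y=\mD_{X\times Y}.
$$

Product theorems for \2 were studied in a general framework by Dias and
Scheepers \cite{ds}; see also \cite{cch}. For finite selections from open
covers one can use common refinements, but dense sets and sets clustering at a
point have none. On countable spaces one can instead pass to a strategy that
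sees only the last move and the number of the inning \cite{bd2}, but in general
this is impossible \cite{clontz}. The following theorem needs neither device.

\begin{thm}
\label{fin}
Let $\mA,\mB$ be increasing families on $S$, and let $\mA',\mB'$ be increasing
families on $T$. If $\2\uparrow\gfin(\mA,\mB)$ and
$\2\uparrow\gfin(\mA',\mB')$, then
$$
\2\uparrow\gfin(\mA\otimes\mA',\mB\otimes\mB').
$$
\end{thm}

As in \cite{bd2}, we shall look at the set of all of the replies that a
strategy can give at a position, regardless of which moves provoke them.

\begin{defin}
Let $\sigma$ be a winning strategy for \2 in $\gfin(\mA,\mB)$. A set
$E\subseteq S$ \emph{answers} a position $s$ if $\sigma(s,A)\subseteq E$ for
some $A\in\mA$. In this case we fix one such $A$ and write $s^E$ for the
position $s^\frown(A)$.
\end{defin}

The next statements are immediate for increasing families.

\begin{fact}
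\label{answers}
\mbox{}
\begin{itemize}
\item[$(a)$] A superset of a set that answers $s$ also answers $s$.
\item[$(b)$] Every member of $\mA$ has a finite subset that answers $s$. If
$\sigma$ is a strategy in $\gn{k}(\mA,\mB)$, there is such a subset with at
most $k$ elements.
\item[$(c)$] If $s_0=\emptyset$, $E_n$ answers $s_n$ and $s_{n+1}=s_n^{E_n}$
for every $n\in\omega$, then $\bigcup_nE_n\in\mB$.
\end{itemize}
\end{fact}

Now let $\sigma$ and $\tau$ be winning strategies for \2 in $\gfin(\mA,\mB)$
and $\gfin(\mA',\mB')$, and let $s$ and $t$ be positions of these two games. We
say that $E\subseteq S\times T$ \emph{answers the pair} $(s,t)$ if, for every
partition $E=E^0\cup E^1$, either $\pi_S[E^0]$ answers $s$ or $\pi_T[E^1]$
answers $t$. (The parts of a partition may be empty.) This property also passes
to supersets.

\begin{lemma}
\label{pairs}
Suppose that, for every $D\in\mA\otimes\mA'$ and every finite set $P$ of pairs
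of positions, some finite $E\subseteq D$ answers all of the pairs in $P$. Then
$\2\uparrow\gfin(\mA\otimes\mA',\mB\otimes\mB')$. If $E$ can always be found
with at most $m$ elements, then
$\2\uparrow\gn{m}(\mA\otimes\mA',\mB\otimes\mB')$.
\end{lemma}

\begin{proof}
Player \2 keeps a finite set $P_n$ of pairs of positions, starting with
$P_0=\{(\emptyset,\emptyset)\}$. In inning $n$, \2 selects a subset $E_n$ of
the move of \1 that answers all of the pairs in $P_n$. The set $P_{n+1}$
consists of those pairs
$$
(s^{\pi_S[E]},t)\quad\text{and}\quad(s,t^{\pi_T[E]}),
\qquad\text{for }(s,t)\in P_n\text{ and }E\subseteq E_n,
$$
that are defined. It is again finite.

Suppose that \2 loses a play. Then there are $U\in\mB^{\#}$ and
$V\in(\mB')^{\#}$ such that $U\times V$ misses every $E_n$. Let
$E_n^0=\{(a,b)\in E_n:a\notin U\}$ and $E_n^1=E_n\setminus E_n^0$, so that
$\pi_S[E_n^0]$ misses $U$ and $\pi_T[E_n^1]$ misses $V$. Define
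$(s_n,t_n)\in P_n$ by $(s_0,t_0)=(\emptyset,\emptyset)$ and
$$
(s_{n+1},t_{n+1})=
\begin{cases}
(s_n^{\pi_S[E_n^0]},\,t_n)&\text{if $\pi_S[E_n^0]$ answers $s_n$,}\\
(s_n,\,t_n^{\pi_T[E_n^1]})&\text{otherwise.}
\end{cases}
$$
This is possible because $E_n$ answers $(s_n,t_n)$. If the first case occurs
infinitely often, then Fact \ref{answers}$(c)$ yields a member of $\mB$ that
misses $U$. If the second case occurs infinitely often, it yields a member of
$\mB'$ that misses $V$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
Let $D\in\mA\otimes\mA'$. Since we may take finite unions, by Lemma
\ref{pairs} it is enough to find a finite subset of $D$ that answers a single
pair $(s,t)$.

Let $c\colon D\to\{0,1\}$. The set $D$ misses
$$
(S\setminus\pi_S[c^{-1}(0)])\times(T\setminus\pi_T[c^{-1}(1)]),
$$
so either $\pi_S[c^{-1}(0)]\in\mA$ or $\pi_T[c^{-1}(1)]\in\mA'$. By Fact
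\ref{answers}$(b)$, there is a finite $E_c\subseteq D$ such that either $c$ is
$0$ on $E_c$ and $\pi_S[E_c]$ answers $s$, or $c$ is $1$ on $E_c$ and
$\pi_T[E_c]$ answers $t$.

The functions that agree with $c$ on $E_c$ form a neighbourhood of $c$ in the
compact space $\{0,1\}^D$. Hence there are $c_1,\dots,c_r$ such that every
function from $D$ to $\{0,1\}$ agrees with some $c_i$ on $E_{c_i}$. Put
$E=E_{c_1}\cup\dots\cup E_{c_r}$. Every partition of $E$ into two parts is
induced by such a function, and therefore $E$ answers $(s,t)$.
\end{proof}

A space is \emph{strategically selectively separable}, or $\mathrm{SS}^+$, if
$\2\uparrow\gfin(\mD,\mD)$ on it \cite{bd1}.

\begin{corol}
\label{ss}
Every countable product of $\mathrm{SS}^+$ spaces is $\mathrm{SS}^+$.
\end{corol}

\begin{proof}
Theorem \ref{fin} takes care of finite products. A subset of
$\prod_{i\in\omega}X_i$ is dense if and only if its projection to
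$\prod_{i\le n}X_i$ is dense for every $n$. Split $\omega$ into infinite sets
$N_n$. In the innings that belong to $N_n$, \2 projects the moves of \1 to
$\prod_{i\le n}X_i$, follows a winning strategy there, and selects one preimage
of each of the points that this strategy prescribes.
\end{proof}

For tightness one can go beyond countable products. The
\emph{$\Sigma$-product} about a point $x\in\prod_{i\in I}X_i$ is the subspace
$\Sigma$ of the points $z$ whose \emph{support} $\{i\in I:z_i\ne x_i\}$ is
countable. The next lemma is the usual bookkeeping argument; compare
\cite{gruen}.

\begin{lemma}
\label{sigma}
Let $m\in\NN\cup\{\fin\}$. Suppose that, for every nonempty finite
$a\subseteq I$, we have
$\2\uparrow\gn{m}(\Omega_{x\upharpoonright a},\Omega_{x\upharpoonright a})$ on
$\prod_{i\in a}X_i$. Then $\2\uparrow\gn{m}(\Omega_x,\Omega_x)$ on $\Sigma$.
\end{lemma}

\begin{proof}
Fix pairwise disjoint infinite sets $N_{n,j}\subseteq\omega\setminus(n+1)$, for
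$n,j\in\omega$. After inning $n$, let $J_n$ be the union of the supports of the
points selected so far. If $J_n\ne\emptyset$, enumerate its nonempty finite
subsets as $\{a_{n,j}:j\in\omega\}$. In the innings that belong to $N_{n,j}$,
\2 projects the moves of \1 to the coordinates in $a_{n,j}$, follows a winning
strategy there and selects preimages. In all of the remaining innings, which
include inning $0$, \2 selects one arbitrary point.

Let $U$ be a basic neighbourhood of $x$ that depends on a finite set $b$ of
coordinates, and let $a=b\cap\bigcup_nJ_n$. All of the selected points agree
with $x$ on $b\setminus a$. If $a=\emptyset$, they all belong to $U$. Otherwise
$a=a_{n,j}$ for some $n$ and $j$, and a point of $U$ is selected in an inning
from $N_{n,j}$.
\end{proof}

\begin{corol}
\label{fan}
If $\2\uparrow\gfin(\Omega_{x_i},\Omega_{x_i})$ on $X_i$ for every $i\in I$,
then $\2\uparrow\gfin(\Omega_x,\Omega_x)$ on the $\Sigma$-product about $x$.
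\end{corol}

\section{The games $\gn{k}(\Omega_x,\Omega_x)$ and productivity of countable
tightness}

The compactness argument in Theorem \ref{fin} gives no bound on the number of
points. To obtain one we need convergent sequences, and these will come from
our solution to the following problem.

\begin{prob}[Aurichi--Bella--Dias {\cite[Problem 2.13]{abd}}]
\label{q.two}
If $\2\uparrow\gn{2}(\Omega_x,\Omega_x)$, must $X$ be productively countably
tight at $x$?
\end{prob}

The idea is to restrict \1 to the members of a filter. This is modelled on the
use of ultrafilters in Todor\v{c}evi\'c's theorem that analytic selective
ideals on $\omega$ are bisequential (see \cite{tod,tu}). Here a winning
strategy in $\gfin$ takes the place of both countability and definability. We
first record a consequence of the Gale--Stewart theorem \cite{gs}, by which a
game is determined if every play won by \2 is already won after finitely many
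innings.

\begin{lemma}
\label{open}
Let $\mA$ be an increasing family with $\2\uparrow\gfin(\mA,\mA)$, let
$\emptyset\ne\mF\subseteq\mA$ and let $k\in\NN$. Then one of the players has a
winning strategy in $\gn{k}(\mF,\mA)$.
\end{lemma}

\begin{proof}
Fix a winning strategy for \2 in $\gfin(\mA,\mA)$. For a position $s$ of that
game, let $\mathsf{H}_s$ be the game with the moves of $\gn{k}(\mF,\mA)$ in
which \2 wins if the set of all of the selected points answers $s$. A set that
answers $s$ has a finite subset that does so, hence $\mathsf{H}_s$ is
determined.

Every member of $\mA$ answers $s$. Thus a winning strategy for \1 in some
$\mathsf{H}_s$ is also winning in $\gn{k}(\mF,\mA)$. Suppose instead that
$\2\uparrow\mathsf{H}_s$ for every $s$, and put $s_0=\emptyset$. Given $s_n$,
\2 starts a new play of $\mathsf{H}_{s_n}$ and follows a winning strategy, for
at least one inning, until the set $E_n$ of the points selected in this play
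answers $s_n$. Then \2 goes on with $s_{n+1}=s_n^{E_n}$. By Fact
\ref{answers}$(c)$, this wins $\gn{k}(\mF,\mA)$.
\end{proof}

When the target family is increasing, we may and do assume that \2 selects
exactly one point in each inning of $\gone$.

\begin{thm}
\label{filter}
Let $\mA$ be an increasing family on $S$ such that $\2\uparrow\gfin(\mA,\mA)$
and $\sone(\mA,\mA)$ holds. Then $\2\uparrow\gone(\mF,\mA)$ for every filter
base $\mF\subseteq\mA$.
\end{thm}

\begin{proof}
By Lemma \ref{open}, it suffices to defeat an arbitrary strategy $\psi$ for
\1. We regard $\psi$ as a function that assigns a member of $\mF$ to every
finite sequence of points of $S$. Let $\sigma$ be a winning strategy for \2 in
$\gfin(\mA,\mA)$, and split $\omega$ into infinite sets $N_i$, $i\in\omega$.

We define sets $A_n\in\mA$ and finite sets $F_n\subseteq A_n$ by recursion. Let
$A_n$ be the intersection of the sets $\psi(u)$, where $u$ runs over the
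sequences of length at most $n$ with terms in $\bigcup_{m<n}F_m$. There are
finitely many such sequences, so $A_n$ includes a member of $\mF$ and belongs
to $\mA$. If $n\in N_i$, let $F_n$ be the reply of $\sigma$ to the sequence of
moves $(A_m:m\in N_i,\ m\le n)$.

For each $i$, the set $B_i=\bigcup_{n\in N_i}F_n$ is the outcome of a play that
follows $\sigma$, so $B_i\in\mA$. Choose $b_i\in B_i$ with
$\{b_i:i\in\omega\}\in\mA$, and choose $n_i\in N_i$ with $b_i\in F_{n_i}$. The
numbers $n_i$ are distinct. List them as $m_0<m_1<\cdots$, and let
$c_j\in F_{m_j}$ be the corresponding points. Since $j\le m_j$,
$$
c_j\in A_{m_j}\subseteq\psi(c_0,\dots,c_{j-1})\qquad\text{for all }j\in\omega.
$$
So $c_0,c_1,\dots$ are legal replies to $\psi$, and they form a member of
$\mA$.
\end{proof}

A space $X$ is \emph{Fr\'echet} at $x$ if every member of $\Omega_x$ contains a
sequence converging to $x$. It is \emph{strongly Fr\'echet} at $x$ if, for
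every decreasing sequence $(A_n)_{n\in\omega}$ in $\Omega_x$, some sequence of
points $a_n\in A_n$ converges to $x$. It is \emph{bisequential} at $x$
\cite{michael} if every ultrafilter converging to $x$ contains sets
$P_0\supseteq P_1\supseteq\cdots$ that converge to $x$, in the sense that each
neighbourhood of $x$ includes one of them.

\begin{thm}
\label{tight}
Suppose that $\2\uparrow\gfin(\Omega_x,\Omega_x)$ on $X$. The following
statements are equivalent:
\begin{itemize}
\item[$(a)$] $X$ is productively countably tight at $x$;
\item[$(b)$] $\sone(\Omega_x,\Omega_x)$ holds;
\item[$(c)$] every countable subspace of $X$ that contains $x$ is bisequential
at $x$;
\item[$(d)$] $X$ is Fr\'echet at $x$;
\item[$(e)$] $X\times Y$ is Fr\'echet at $(x,y)$ whenever $Y$ is strongly
Fr\'echet at $y$.
\end{itemize}
\end{thm}

\begin{proof}
The hypothesis implies $\sfin(\Omega_x,\Omega_x)$, and hence countable
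tightness at $x$.

$(a)\Rightarrow(b)$. Let $A_n\in\Omega_x$ for $n\in\omega$. If some $A_n$ has a
point that lies in every neighbourhood of $x$, we select that point. Otherwise,
take the subspace $\{x\}\cup\bigcup_nA_n$ and declare all of its points other
than $x$ isolated. The resulting space is Tychonoff and is still productively
countably tight at $x$, so Theorem \ref{known}$(c)$ applies.

$(b)\Rightarrow(a)$. Let $Y$ be countably tight at $y$, and let
$D\subseteq X\times Y$ have $(x,y)$ in its closure. For each neighbourhood $V$
of $y$, put $F_V=\pi_X[D\cap(X\times V)]$. These sets form a filter base
$\mF\subseteq\Omega_x$. By Theorem \ref{filter}, \2 has a winning strategy
$\tau$ in $\gone(\mF,\Omega_x)$.

For each position $t$ and each $V$, choose a point $d(t,V)\in D\cap(X\times V)$
whose first coordinate is $\tau(t,F_V)$. For fixed $t$, the set of the second
coordinates of these points has $y$ in its closure. So there is a countable
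family $\mV_t$ of neighbourhoods of $y$ such that
$$
y\in\overline{\{\pi_Y(d(t,V)):V\in\mV_t\}}.
$$
Let $R$ be the least set of positions that contains $\emptyset$ and contains
$t^\frown(F_V)$ whenever $t\in R$ and $V\in\mV_t$. Then
$C=\{d(t,V):t\in R,\ V\in\mV_t\}$ is a countable subset of $D$.

Let $U\times W$ be a neighbourhood of $(x,y)$. Starting with $t_0=\emptyset$,
choose $V_n\in\mV_{t_n}$ with $\pi_Y(d(t_n,V_n))\in W$ and put
$t_{n+1}={t_n}^\frown(F_{V_n})$. The first coordinates of the points
$d(t_n,V_n)$ are the moves of \2 in a play that follows $\tau$, so one of them
is in $U$. Thus $C$ meets $U\times W$.

$(b)\Rightarrow(c)$. Both $(b)$ and the hypothesis pass to subspaces containing
$x$, so we may assume that $X$ is countable. Let $\mF$ be an ultrafilter
converging to $x$. Then $\mF\subseteq\Omega_x$, and \2 has a winning strategy
$\tau$ in $\gone(\mF,\Omega_x)$. For each position $t$, the set
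$P_t=\{\tau(t,F):F\in\mF\}$ meets every member of $\mF$, hence $P_t\in\mF$. For
$a\in P_t$, fix $F_{t,a}\in\mF$ with $\tau(t,F_{t,a})=a$. Let $R$ be the
countable set of positions generated from $\emptyset$ by the extensions
$t\mapsto t^\frown(F_{t,a})$.

Every neighbourhood $U$ of $x$ includes $P_t$ for some $t\in R$. Otherwise, \1
could stay in $R$ and make all of the replies of $\tau$ fall outside $U$.
Enumerating $\{P_t:t\in R\}$ and taking finite intersections, we get the
required sequence.

$(c)\Rightarrow(d)$. Let $A\in\Omega_x$; we may assume that $A$ is countable.
Take an ultrafilter on $A\cup\{x\}$ that contains $A$ and converges to $x$,
take sets $P_n$ as in the definition of bisequentiality, and pick
$a_n\in A\cap P_n$.

$(d)\Rightarrow(b)$. Given $A_n\in\Omega_x$, choose finite sets
$F_n\subseteq A_n$ with $\bigcup_nF_n\in\Omega_x$, and take a sequence in
$\bigcup_nF_n$ that converges to $x$. It has a subsequence that is either
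constant or has its terms in sets $F_n$ with pairwise distinct indices. In both
cases the range of the subsequence can be included in a selection of one point
from each $A_n$.

So $(a)$--$(d)$ are equivalent, and $(e)$ clearly implies $(d)$. To derive
$(e)$ from $(a)$ and $(c)$, we use the argument for bisequential spaces from
\cite{michael}. Let $D\in\Omega_{(x,y)}$; by $(a)$, we may assume that $D$ is
countable. Take an ultrafilter containing $D$ and converging to $(x,y)$. By
$(c)$, its projection to $X$ contains a decreasing sequence
$(P_n)_{n\in\omega}$ converging to $x$. The sets $\pi_Y[D\cap(P_n\times Y)]$
decrease and belong to $\Omega_y$. Hence there are
$(a_n,b_n)\in D\cap(P_n\times Y)$ with $b_n\to y$, and these points converge to
$(x,y)$.
\end{proof}

\begin{corol}
\label{answer}
If $\2\uparrow\gn{k}(\Omega_x,\Omega_x)$ for some $k\in\NN$, then $X$ satisfies
all of the conditions in Theorem \ref{tight}. In particular, Problem
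\ref{q.two} has a positive answer.
\end{corol}

\begin{proof}
The principle $\sn{k}(\Omega_x,\Omega_x)$ holds, and it implies
$\sone(\Omega_x,\Omega_x)$ \cite{gft}. Indeed, a selection of at most $k$
points from each $A_n$ is covered by $k$ selections of one point from each
$A_n$, and closure commutes with finite unions.
\end{proof}

\begin{corol}
\label{frechet}
If $\gd(x,X)$ and $\gd(y,Y)$ are finite, then $X\times Y$ is Fr\'echet at
$(x,y)$.
\end{corol}

\begin{proof}
By Theorem \ref{fin}, the product satisfies the hypothesis of Theorem
\ref{tight}, so it is enough to check $(c)$. Let $Z\subseteq X\times Y$ be
countable with $(x,y)\in Z$, and consider an ultrafilter on $Z$ converging to
$(x,y)$. By Corollary \ref{answer}, its projections contain decreasing
sequences $(P_n)_{n\in\omega}$ and $(Q_n)_{n\in\omega}$ converging to $x$ and
$y$. The sets $Z\cap(P_n\times Q_n)$ belong to the ultrafilter and converge to
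$(x,y)$.
\end{proof}

\section{The number of points needed in a product}

We are ready for the logarithmic law.

\begin{thm}
\label{law}
For all spaces $X$ and $Y$ and all points $x\in X$ and $y\in Y$,
$$
\gd((x,y),X\times Y)=\gd(x,X)+\gd(y,Y).
$$
\end{thm}

\begin{proof}
Let $k=\gd(x,X)$ and $l=\gd(y,Y)$. The game dimension does not increase on
passing to a subspace, so the left-hand side is at least $\max\{k,l\}$. We may
therefore assume that $k$ and $l$ are finite.

\emph{The upper bound.} Let $\sigma$ and $\tau$ be winning strategies for \2 in
$\gn{k+1}(\Omega_x,\Omega_x)$ and $\gn{l+1}(\Omega_y,\Omega_y)$. We verify the
hypothesis of Lemma \ref{pairs} with $m=k+l+1$. Let $D\in\Omega_{(x,y)}$, and
let $P$ be a finite set of pairs of positions. By Corollary \ref{frechet}, some
sequence of points $(a_n,b_n)\in D$ converges to $(x,y)$.

Let $s$ be a position of the game on $X$. Call $e\subseteq\omega$ \emph{good
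for $s$} if $\{a_n:n\in e\}$ answers $s$. If $N\subseteq\omega$ is infinite,
then $\{a_n:n\in N\}\in\Omega_x$, so by Fact \ref{answers} some
$(k+1)$-element subset of $N$ is good for $s$. By Ramsey's theorem, every
infinite subset of $\omega$ therefore has an infinite subset all of whose
$(k+1)$-element subsets are good for $s$. The same holds for a position $t$ of
the game on $Y$, with the points $b_n$ and with $(l+1)$-element sets.

After finitely many such steps we obtain an infinite $N\subseteq\omega$ such
that, for every $(s,t)\in P$, all of the $(k+1)$-element subsets of $N$ are
good for $s$ and all of the $(l+1)$-element subsets of $N$ are good for $t$.
Take $e\subseteq N$ with $|e|=k+l+1$, and put $E=\{(a_n,b_n):n\in e\}$. A
partition $E=E^0\cup E^1$ induces a partition $e=e^0\cup e^1$, and either
$|e^0|\ge k+1$ or $|e^1|\ge l+1$. So $E$ answers every pair in $P$. By Lemma
\ref{pairs}, $\2\uparrow\gn{k+l+1}(\Omega_{(x,y)},\Omega_{(x,y)})$.

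\emph{The lower bound.} By the first paragraph, we may assume that $k,l\ge1$.
Player \2 has no winning strategy in $\gn{k}(\Omega_x,\Omega_x)$ or in
$\gn{l}(\Omega_y,\Omega_y)$. By Lemma \ref{open}, \1 has winning strategies
$\varphi$ and $\psi$ in these two games. We combine them into a strategy for \1
in $\gn{k+l}(\Omega_{(x,y)},\Omega_{(x,y)})$.

Suppose that $\varphi$ and $\psi$ prescribe $A_n$ and $B_n$ in inning $n$. By
Corollary \ref{answer}, there are sequences $(a_i)_{i\in\omega}$ in $A_n$ and
$(b_i)_{i\in\omega}$ in $B_n$ converging to $x$ and $y$. Player \1 offers
$\{(a_i,b_i):i\in\omega\}$. The reply of \2 can be written as
$E_n^0\cup E_n^1$ with $|E_n^0|\le k$ and $|E_n^1|\le l$. Then \1 treats
$\pi_X[E_n^0]$ as the reply to $\varphi$ and $\pi_Y[E_n^1]$ as the reply to
$\psi$.

At the end of the play, some neighbourhood $U$ of $x$ misses every
$\pi_X[E_n^0]$, and some neighbourhood $V$ of $y$ misses every $\pi_Y[E_n^1]$.
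Then $U\times V$ contains no point selected by \2. So this strategy is winning,
and $\gd((x,y),X\times Y)\ge k+l$.
\end{proof}

\begin{corol}
\label{sum}
If $\Sigma$ is the $\Sigma$-product about $x\in\prod_{i\in I}X_i$, then
$$
\gd(x,\Sigma)=\sum_{i\in I}\gd(x_i,X_i),
$$
where the right-hand side is the supremum of the finite partial sums.
\end{corol}

\begin{proof}
Each finite subproduct embeds in $\Sigma$ with the projection of $x$ going to
$x$. Now apply Theorem \ref{law} and Lemma \ref{sigma}.
\end{proof}

The spaces that separate $\gn{k}$ from $\gn{k+1}$ in \cite{abd} are built one
for each $k$. By the logarithmic law, the whole hierarchy already appears in
the powers of any space of dimension one.

\begin{example}
\label{powers}
There are a compact Hausdorff space $K$ and a point $p\in K$ such that, for
every $k\in\NN$, we have $\1\uparrow\gn{k}(\Omega_q,\Omega_q)$ and
$\2\uparrow\gn{k+1}(\Omega_q,\Omega_q)$ at the point $q=(p,\dots,p)$ of $K^k$.
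\end{example}

\begin{proof}
Example 2.10 and Proposition 2.12 of \cite{abd} provide a compact Hausdorff
space $K$ with $\1\uparrow\gone(\Omega_p,\Omega_p)$ and
$\2\uparrow\gn{2}(\Omega_p,\Omega_p)$. Thus $\gd(p,K)=1$, and $\gd(q,K^k)=k$ by
Theorem \ref{law}. The strategy for \1 comes from Lemma \ref{open}.
\end{proof}

For unbounded $f$, the game $\gn{f}$ lies between the games $\gn{k}$ and the
game $\gfin$. Theorems \ref{fin} and \ref{law} might suggest a product theorem
for it as well, but even the selection principle can fail in the square.

\begin{example}
\label{girth}
There is a countable space $X$ with a single non-isolated point $p$ such that
$\2\uparrow\gn{f}(\Omega_p,\Omega_p)$ for every unbounded
$f\colon\omega\to\NN$, whereas $\sn{f}(\Omega_{(p,p)},\Omega_{(p,p)})$ fails in
$X^2$ for every $f\colon\omega\to\NN$.
\end{example}

\begin{proof}
We use the space of \cite[Example 3.7]{gft}. Let
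$X=(\omega\times\omega)\cup\{p\}$, where the points of $\omega\times\omega$ are
isolated and a basic neighbourhood $V_H$ of $p$ is obtained by removing from
$X$ the graphs of a finite set $H$ of functions from $\omega$ to $\omega$. A
subset of $\omega\times\omega$ clusters at $p$ exactly when there is no finite
bound on the sizes of its vertical sections. As observed in
\cite[Example 3.5]{abd}, for unbounded $f$ player \2 wins by selecting $f(n)$
points of a single section in inning $n$.

Now let $f$ be arbitrary. There are finite graphs of arbitrarily large girth
and chromatic number \cite{erdos}. Passing to a subgraph of large minimum
degree, and then to a bipartite subgraph with at least half of its edges, we
obtain for $n,m\in\omega$ a finite bipartite graph $G_{n,m}$ such that
\begin{itemize}
\item[$\cdot$] $G_{n,m}$ has no cycle of length at most $f(n)$;
\item[$\cdot$] $G_{n,m}$ has more than $m$ times as many edges as vertices.
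\end{itemize}
Take the vertex sets to be pairwise disjoint subsets of $\omega$. Identify an
edge with left end $i$ and right end $j$ with the point $((i,j),(j,i))$ of
$X^2$, and let $D_n$ be the set of all of the edges of the graphs $G_{n,m}$,
$m\in\omega$.

Such an edge lies outside $V_H\times V_H$ if and only if $h(i)=j$ or $h(j)=i$
for some $h\in H$. Each vertex is responsible in this way for at most $|H|$
edges. Hence $V_H\times V_H$ contains an edge of $G_{n,|H|}$, which shows that
$D_n\in\Omega_{(p,p)}$.

Let $F_n\subseteq D_n$ satisfy $|F_n|\le f(n)$ for every $n$. Then
$\bigcup_nF_n$ is the edge set of a forest. Choose a root in each component,
and let $h\colon\omega\to\omega$ send every other vertex of the forest to its
parent. Each selected edge joins some vertex $v$ to $h(v)$, so
$V_{\{h\}}\times V_{\{h\}}$ misses $\bigcup_nF_n$.
\end{proof}

\section{Where the differences between the games disappear}

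Problem 4.4 of \cite{abd} asks how the games $\gn{k}$ are related for other
families of sets. Theorem \ref{filter} shows that \2 gains nothing from extra
points when the relevant moves of \1 form a filter base, and we now apply this
in three settings. Two games are \emph{equivalent} if each player has a winning
strategy in one of them exactly when that player has one in the other.

\begin{prob}[Aurichi--Bella--Dias {\cite[Problem 4.5]{abd}}]
\label{q.roth}
Can two of the games $\gn{k}(\mO,\mO)$ and $\gn{f}(\mO,\mO)$ be inequivalent on
some space?
\end{prob}

Crone, Fishman, Hiers and Jackson \cite{cfhj} proved that this cannot happen on
a Hausdorff space. They asked about the general case, as did Aurichi and Duzi
\cite[Problem 7.8]{ad}. The part of their argument that concerns \1 uses no
separation axiom, and we repeat it below. It rests on Pawlikowski's theorem
that, on any space, $\sone(\mO,\mO)$ holds if and only if \1 has no winning
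strategy in $\gone(\mO,\mO)$ \cite{paw,st}.

\begin{thm}
\label{roth}
On every topological space, $\2\uparrow\gone(\mO,\mO)$ if and only if
$\2\uparrow\gfin(\mO,\mO)$ and $\sone(\mO,\mO)$ holds. Consequently,
$\gn{f}(\mO,\mO)$ is equivalent to $\gone(\mO,\mO)$ for every
$f\colon\omega\to\NN$.
\end{thm}

\begin{proof}
One implication in the first statement is trivial. For the other, note that
$\mO$ is an increasing family on the set of the open subsets of the space. Let
$\mF$ consist of the open covers that are closed under taking open subsets. The
intersection of two members of $\mF$ is again in $\mF$, so
$\2\uparrow\gone(\mF,\mO)$ by Theorem \ref{filter}. To win $\gone(\mO,\mO)$, \2
closes each move of \1 under open subsets, applies this strategy, and selects a
member of the original cover that includes the prescribed set.

Next, $\sn{f}(\mO,\mO)$ implies $\sone(\mO,\mO)$ \cite{gft}: split a sequence
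of covers into consecutive blocks of sizes $f(0),f(1),\dots$, and apply
$\sn{f}(\mO,\mO)$ to common refinements of the blocks. So, if
$\2\uparrow\gn{f}(\mO,\mO)$, then $\2\uparrow\gone(\mO,\mO)$ by the first
statement. If $\1\uparrow\gone(\mO,\mO)$, then $\sone(\mO,\mO)$ fails by
Pawlikowski's theorem; hence $\sn{f}(\mO,\mO)$ fails and
$\1\uparrow\gn{f}(\mO,\mO)$. The two remaining implications are trivial.
\end{proof}

For dense sets the answer depends on the separation axioms. Scheepers
\cite{sch6} showed that $\2\uparrow\gone(\mD,\mD)$ characterizes the spaces
with a countable $\pi$-base. The next theorem may also be compared with the
result of Todor\v{c}evi\'c and Uzc\'ategui \cite{tu} that regular countable
Fr\'echet spaces with an analytic topology have a countable $\pi$-base.

\begin{thm}
\label{dense}
For a regular space $X$, the following statements are equivalent:
\begin{itemize}
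\item[$(a)$] $X$ has a countable $\pi$-base;
\item[$(b)$] $\2\uparrow\gone(\mD,\mD)$;
\item[$(c)$] $\2\uparrow\gn{k}(\mD,\mD)$ for some $k\in\NN$;
\item[$(d)$] $X$ is $\mathrm{SS}^+$ and satisfies $\sone(\mD,\mD)$.
\end{itemize}
\end{thm}

\begin{proof}
The implications $(a)\Rightarrow(b)\Rightarrow(c)$ are clear.

$(c)\Rightarrow(d)$. The space has a dense subset $\{x_i:i\in\omega\}$. Given
dense sets $D_n$, split $\omega$ into infinite sets $N_i$. By
$\sn{k}(\mD,\mD)$, there are $k$ selections of one point from each $D_n$,
$n\in N_i$, whose union is dense. One of them has $x_i$ in its closure. Using
that one for each $i$, we obtain a dense selection.

$(d)\Rightarrow(a)$. Let $\mF$ be the filter base of the dense open sets. By
Theorem \ref{filter}, \2 has a winning strategy $\tau$ in $\gone(\mF,\mD)$. For
each position $t$, the set $P_t=\{\tau(t,F):F\in\mF\}$ meets every dense open
set, so $W_t=\Int\overline{P_t}$ is nonempty. By $\sone(\mD,\mD)$, the dense
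set $P_t\cup(X\setminus\overline{P_t})$ has a countable dense subset. Its trace
$C_t$ on $W_t$ satisfies $C_t\subseteq P_t$ and $W_t\subseteq\overline{C_t}$.

For $a\in C_t$, fix $F_{t,a}\in\mF$ with $\tau(t,F_{t,a})=a$, and let $R$ be
the countable set of positions generated from $\emptyset$ by the extensions
$t\mapsto t^\frown(F_{t,a})$. If $V$ is a nonempty open set, then
$C_t\subseteq V$ for some $t\in R$, since otherwise \1 could keep all of the
replies of $\tau$ outside $V$. For this $t$ we have
$W_t\subseteq\overline{V}$. By regularity, $\{W_t:t\in R\}$ is a $\pi$-base.
\end{proof}

\begin{example}
\label{hausdorff}
For each $k\in\NN$, there is a countable Hausdorff space on which
$\1\uparrow\gn{k}(\mD,\mD)$ and $\2\uparrow\gn{k+1}(\mD,\mD)$.
\end{example}

\begin{proof}
By \cite[Example 3.6]{abd}, there is a space $X_k=\omega\cup\{p\}$, with $p$
non-isolated, on which $\1\uparrow\gn{k}(\Omega_p,\Omega_p)$ and
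$\2\uparrow\gn{k+1}(\Omega_p,\Omega_p)$. Fix $g\colon\QQ\to\omega$ all of whose
fibres are dense in $\QQ$. Give $\QQ$ the topology whose base consists of the
sets $J\cap g^{-1}[V]$, where $J$ is a nonempty open interval with rational
ends and $V$ is a neighbourhood of $p$. These sets are nonempty, and the
topology is Hausdorff because it refines the usual one. A set $D$ is dense in
it if and only if $g[D\cap J]\in\Omega_p$ for every $J$.

A winning strategy for \1 on $X_k$ offers only subsets $A$ of $\omega$. Player
\1 wins $\gn{k}(\mD,\mD)$ by offering the sets $g^{-1}[A]$ and treating the
images under $g$ of the replies as replies on $X_k$. Player \2 wins
$\gn{k+1}(\mD,\mD)$ by reserving infinitely many innings for each $J$, applying
a winning strategy on $X_k$ to the sets $g[D\cap J]$ in those innings, and
selecting preimages in $D\cap J$.
\end{proof}

Finally, a topological group has game dimension $0$ or $\infty$.

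\begin{thm}
\label{groups}
Let $G$ be a topological group with identity $e$. If
$\2\uparrow\gfin(\Omega_e,\Omega_e)$ and $\sone(\Omega_e,\Omega_e)$ holds, then
$\2\uparrow\gone(\Omega_e,\Omega_e)$. In particular, $\gd(e,G)\in\{0,\infty\}$.
\end{thm}

\begin{proof}
By Theorem \ref{tight}, every countable subgroup $H$ of $G$ is bisequential at
$e$. It is then first-countable, by the following argument of
Arkhangel'ski\u\i{} and Malykhin \cite{am}. Working in $H$, take an ultrafilter
that contains the neighbourhoods of $e$ and the dense open sets, and take
members $P_n$ of it that converge to $e$. The sets $W_n=\Int\overline{P_n}$ are
nonempty, and the sets $W_nW_n^{-1}$ form a local base at $e$.

By Lemma \ref{open}, it suffices to show that \1 has no winning strategy in
$\gone(\Omega_e,\Omega_e)$. If \1 had one, then by countable tightness \1 would
have one that offers only countable sets. All of the sets offered in plays that
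follow it would lie in a single countable subgroup $H$. Then \2 could defeat it
by selecting, in inning $n$, a point of the $n$-th member of a local base of
$H$ at $e$. The last statement follows from Corollary \ref{answer}.
\end{proof}

The following table records whether $\2\uparrow\gn{k+1}$ implies
$\2\uparrow\gn{k}$ in each of the settings that we have considered.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
families & spaces & the implication\\
\hline
$(\Omega_x,\Omega_x)$ & compact Hausdorff & fails for every $k$ (\ref{powers})\\
$(\Omega_x,\Omega_x)$ & topological groups & holds (\ref{groups})\\
$(\mD,\mD)$ & Hausdorff & fails for every $k$ (\ref{hausdorff})\\
$(\mD,\mD)$ & regular & holds (\ref{dense})\\
$(\mO,\mO)$ & arbitrary & holds (\ref{roth})
\end{tabular}
\end{center}

\section{New directions and open problems}

Our arguments start from a winning strategy for \2, and they say little about
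spaces on which the games are undetermined. The first test case is a mixed form
of the upper bound in Theorem \ref{law}.

\begin{prob}
Suppose that $\gd(x,X)=k$ is finite and that \1 has no winning strategy in
$\gn{l}(\Omega_y,\Omega_y)$ on $Y$. Does it follow that \1 has no winning
strategy in $\gn{k+l}(\Omega_{(x,y)},\Omega_{(x,y)})$ on $X\times Y$?
\end{prob}

In the same way, Theorems \ref{dense} and \ref{groups} concern \2 only.

\begin{prob}
Does $\1\uparrow\gone(\mD,\mD)$ imply $\1\uparrow\gn{2}(\mD,\mD)$ on regular
spaces? Does $\1\uparrow\gone(\Omega_e,\Omega_e)$ imply
$\1\uparrow\gn{2}(\Omega_e,\Omega_e)$ on topological groups?
\end{prob}

Since the game dimension is monotone with respect to subspaces, one may also
look for a description of it that does not mention games.

\begin{prob}
Given $k\in\NN$, is there a finite list of countable pointed spaces such that,
whenever $\gd(x,X)$ is finite, $\gd(x,X)\ge k$ holds if and only if one of them
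embeds in $X$ with its base point going to $x$?
\end{prob}

\end{document}
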